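\documentclass[a4paper]{article}
\usepackage[width=128mm,height=210mm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\demph}[1]{\textbf{\textup{#1}}}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\title{Counting nilpotents by following one vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
\noindent
Leinster proved that the operators on a finite-dimensional vector space
are in bijection with the pairs consisting of a nilpotent operator and a
vector. Over a finite field, this is the Fine--Herstein count of
nilpotent matrices. We give a shorter proof, valid over every field: sort
all operators by the path of one fixed vector, and induct on the
dimension. Neither the Fitting decomposition nor any counting formula is
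needed.
\end{abstract}

\section{Introduction}

Of the $q^{n^2}$ operators on an $n$-dimensional vector space $X$ over
the field with $q$ elements, exactly $q^{n(n-1)}$ are nilpotent. In other
words, a random operator is nilpotent with probability $1/|X|$.
Leinster~\cite{Lein} obtained this from a bijection
\[
\Nil(X) \times X \cong \Lin(X)
\]
that exists over any field, where $\Lin(X)$ consists of all operators on
$X$ and $\Nil(X)$ of the nilpotent ones. The purpose of this note is to
construct such a bijection more simply.

The count is due to Fine and Herstein~\cite{FiHe} and, in unpublished
lectures, Philip Hall (see~\cite{BGS}). Further proofs were given by
Gerstenhaber~\cite{Gers} and Kaplansky~\cite{Kapl}, by Crabb~\cite{Crab}
using a linear Pr\"ufer code, by Yin~\cite{Yin} through an analogy with
spanning trees, and by Brouwer, Gow and Sheekey~\cite{BGS} using the
Fitting decomposition and a $q$-binomial computation. Leinster's proof,
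modelled on Joyal's proof of Cayley's tree formula, also rests on the
Fitting decomposition; his bijection has since been extended to cyclic
quivers~\cite{CIKLR, HoIm}. W\"astlund~\cite{Wast} gave a martingale
proof of the count.

Like several of these arguments, ours has a counterpart for trees, which
we describe as motivation and without any claim of novelty. Let $R$ be a
nonempty subset of a finite set $X$, and let
$f \colon X \setminus R \to X$ be a uniformly random function. Then the
probability that iterating $f$ carries every point into $R$ is $|R|/|X|$.
(When $|R| = 1$, this is Cayley's formula.) The case $R = X$ is trivial.
Otherwise, fix $e \notin R$ and follow the path $e, f(e), \ldots$,
stopping just before it enters $R$ or repeats a point. Let $V$ be the
union of $R$ and the path. Given the path, the next value is uniform on
$V$, so lies in $R$ with probability $|R|/|V|$. Independently, every
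point reaches $V$ with probability $|V|/|X|$, by induction on
$|X \setminus R|$. Now multiply.

The linear version is no longer. Let $Q$ be a uniformly random operator
on a finite vector space $X$. Fix $e \neq 0$ and follow the path
$e, Qe, \ldots$, stopping just before it becomes linearly dependent. Let
$V$ be its span. Given the path, the next vector is uniform on $V$, and
the operator induced on $X/V$ is uniform and independent of that vector.
For $Q$ to be nilpotent, it is necessary and sufficient that the vector
be zero and the induced operator nilpotent. By induction, this has
probability
\[
\frac{1}{|V|} \cdot \frac{1}{|X/V|} = \frac{1}{|X|},
\]
whatever the path was. Section~\ref{sec:pf} gives this argument in full,
as a bijection over an arbitrary field.

The ingredients are familiar. Splitting off the span of
$e, Qe, Q^2e, \ldots$ is Krylov's method, used for instance by
Keller-Gehrig~\cite{KeGe} to put a matrix into block triangular form.
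Leinster's proof begins by describing a \emph{nilpotent} operator in this
way, starting from a variable vector. So does a known double count of
pairs (nilpotent, nonzero vector), which leads to a recurrence involving
the orders of the general linear groups; to my recollection it appears
in~\cite{CaGe}. These are the closest earlier arguments that I know. The
change made here is to fix the vector and describe \emph{all} operators
in this way. The two sides of the bijection are then cut into pieces by
the same rule, and can be compared piece by piece. No recurrence has to
be solved, and the Fitting decomposition, the correspondence between maps
and complements, and the exchange of bases for automorphisms all
disappear. Of the four lemmas in~\cite{Lein}, only a form of the one on
block triangular operators remains, and we prove it below.

\section{A lemma from linear algebra}
\label{sec:la}

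Vector spaces are finite-dimensional, and the field is arbitrary. We
write $\Hom(W, V)$ for the set of linear maps $W \to V$.

\begin{lemma}
\label{lemma:nil}
Let $Q$ be an operator on $X$, and let $V$ be a $k$-dimensional subspace
with $QV \subseteq V$. Then $Q$ is nilpotent if and only if $Q^k V = 0$
and the operator induced on $X/V$ is nilpotent.
\end{lemma}

\begin{proof}
If $Q$ is nilpotent then so is the induced operator. Also, $Q$ maps no
nonzero subspace onto itself, so the chain
$V \supseteq QV \supseteq Q^2 V \supseteq \cdots$ decreases strictly
until it reaches $0$, giving $Q^k V = 0$. Conversely, if $Q^k V = 0$ and
$Q^m X \subseteq V$ then $Q^{k + m} = 0$.
\end{proof}

\section{The proof}
\label{sec:pf}

\begin{thm}
\label{thm:main}
For every finite-dimensional vector space $X$, over any field, there is a
bijection $\Nil(X) \times X \cong \Lin(X)$.
\end{thm}

\begin{proof}
We use induction on $\dim X$. If $X = 0$ then each side has one element.
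Otherwise, fix a nonzero $e \in X$, and define the \demph{path} of an
operator $Q$ to be the longest linearly independent list of the form
$(e, Qe, \ldots, Q^{k - 1}e)$. Write $\Lin_p$ for the set of operators
with path $p$, and $\Nil_p$ for the set of nilpotents among them. Every
operator has exactly one path, so it suffices to show that
$\Nil_p \times X \cong \Lin_p$ for each path $p = (e_1, \ldots, e_k)$.

Let $V$ be the span of $p$, and choose $W$ with $X = V \oplus W$. An
operator $Q$ has path $p$ exactly when $Qe_i = e_{i + 1}$ for $i < k$ and
$Qe_k \in V$. Such an operator is therefore specified by three free
choices: the vector $u = Qe_k \in V$, and the two components
$A \colon W \to V$ and $B \colon W \to W$ of $Q|_W$.

Here $QV \subseteq V$, and $B$ is the operator induced on $X/V \cong W$.
Moreover, $Q^k e_i = Q^{i - 1}u$ for $1 \leq i \leq k$, so $Q^k V = 0$ if
and only if $u = 0$. By Lemma~\ref{lemma:nil}, then, $Q$ is nilpotent if
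and only if $u = 0$ and $B$ is nilpotent. Since $\dim W < \dim X$, the
inductive hypothesis applies to $W$, and
\begin{align*}
\Nil_p \times X
&\cong \bigl(\Hom(W, V) \times \Nil(W)\bigr) \times (V \times W) \\
&\cong V \times \Hom(W, V) \times \Lin(W) \\
&\cong \Lin_p. \qedhere
\end{align*}
\end{proof}

When $X$ is finite, taking cardinalities gives
$|\Nil(X)|/|\Lin(X)| = 1/|X|$.

\paragraph{Remarks}
A single ordered basis of $X$ determines all the choices. Take $e$ to be
its first vector, and take for $W$ the span of those basis vectors that
are not in the span of $V$ and their predecessors. Then $W$ has an
ordered basis, ready for the next step.

The bijection can now be read off from a matrix. For $k = 3$, say, the
first step writes $Q$ as
\[
\left(
\begin{array}{ccc|c}
0 & 0 & u_1 &   \\
1 & 0 & u_2 & A \\
0 & 1 & u_3 &   \\ \hline
  & 0 &     & B
\end{array}
\right).
\]
Continuing with $B$, we obtain a basis of $X$ in which $Q$ is block
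triangular with companion matrices on the diagonal. Replace the last
column of each companion matrix by zero. The result is the nilpotent
corresponding to $Q$, and the $\dim X$ erased entries are the coordinates
of the corresponding vector.

Leinster remarks that his proof also matches the pairs $(T, v)$ for which
$k$ is least with $T^k v = 0$ to the operators $Q$ for which
$\bigcap_i Q^i X$ has dimension $k$. Our bijection does not respect this
grading. For completeness, we recover the graded statement by an
abbreviated form of his argument. For each $k$-dimensional subspace $V$,
fix a basis $(b_1, \ldots, b_k)$ and a complement $W$, and put
\[
D_V = \{\text{ordered bases of } V\} \times \Hom(W, V) \times \Nil(W).
\]
Given $(T, v) \in \Nil(X) \times X$, form the path of $T$ starting from
$v$ (empty if $v = 0$). By the proof of Theorem~\ref{thm:main}, its
length is the least $j$ with $T^j v = 0$, and the pairs whose path spans
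$V$ correspond to $D_V$ by $(T, v) \mapsto (p, A, B)$. On the other hand,
the chain of subspaces $Q^i X$ stabilizes, and its intersection is $V$ if
and only if $QV = V$ and $Q^m X \subseteq V$ for some $m$. (For `if',
note that $V = Q^i V \subseteq Q^i X \subseteq V$ when $i \geq m$.) These
conditions say that $(Qb_1, \ldots, Qb_k)$ is a basis of $V$ and that the
component $B$ of $Q$ is nilpotent. So the operators with
$\bigcap_i Q^i X = V$ also correspond to $D_V$, by
$Q \mapsto ((Qb_1, \ldots, Qb_k), A, B)$. Taking the union over $V$ gives
the graded statement.

\end{document}
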